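\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{theorem}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill} $\square$\\}}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\fm{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

\title{\bf Unramified Weierstrass points on Kummer extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the Weierstrass gaps at every place of a general Kummer extension $y^m=f(x)$ of characteristic zero with at least $m^4$ branch points. In particular, all unramified Weierstrass points have weight one, and we count them. For special extensions with sufficiently many totally ramified places, we find the exact codimension in which a small non-gap or a large gap appears at an unramified place.

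\vspace{0.5cm}
\noindent
MSC2020 Subject Classification Numbers: Primary 14H55; Secondary 14H30, 14H10.
\end{abstract}

\section{Introduction}

Let $F$ be a function field in one variable, of genus $g$, over an algebraically closed field $K$ of characteristic zero. At each place $Q$ of $F$, exactly $g$ positive integers fail to be the pole order of a function regular outside $Q$. They form the {\em gap set} $G(Q)$. The {\em weight} of $Q$ is $\sum_{s\in G(Q)}s-g(g+1)/2$, and the finitely many places of positive weight are the {\em Weierstrass points}. Weight one means that $G(Q)=\{1,\dots,g-1,g+1\}$. On a general curve of genus $g$, every Weierstrass point is of this kind. For the loci of curves having a smaller non-gap or a larger gap, see Rauch \cite{Ra}, Lax \cite{Lax} and Diaz \cite{Di}.

Kummer extensions $y^m=f(x)$ are very special curves, and their ramified places usually have large weight. The main theorem of Abd\'on, Borges and Quoos \cite[Theorem 3.5]{ABQ} computes $\ell(sD)-\ell((s-1)D)$, where $D$ is the sum of the places over a place of $K(x)$. This determines the gaps at totally ramified places. Those gap sets and their semigroups have since been described explicitly in \cite{Me}, \cite{CMQ}, \cite{CMS} and \cite{ZZ}.

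At the other places, the theorem of \cite{ABQ} gives only a sufficient condition for an integer to be a gap. The closest results we know at unramified places are \cite[Corollary 3.7]{ABQ} and a result of Cotterill, Mendoza and Speziali \cite[Proposition 3.5]{CMS}. They hold for every position of the branch points, but they exhibit at most $1+(2g-2)/m$ of the $g$ gaps. Yet these places carry most of the Weierstrass weight. For $f$ separable, the share of the branch points tends to $(m+1)/(3(m-1)^2)$ as $\deg f\to\infty$ (see Towse \cite{To} and \cite{ABQ}).

In this paper we treat the unramified places. Our main result is Theorem \ref{main}. Suppose that at least $(c+1)m^4/2$ branch points have ramification index at least $3$. It implies that, outside a set of codimension at least $c$ in the space of branch points, {\em every} unramified place $Q$ satisfies
\begin{equation}\label{incl}
\{1,\dots,g-c\}\subseteq G(Q)\subseteq\{1,\dots,g+c\}.
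\end{equation}
For $c=1$, it is enough to have $m^4$ branch points, with arbitrary ramification indices. For $m=3$, no lower bound on their number is needed.

The first application is the list of gaps at all places of a general Kummer extension with at least $m^4$ branch points (Theorem \ref{all}). Its unramified Weierstrass points all have weight one, and their number is
$$m\sum_{t,t'\in\Z/m}d_t\,d_{t'}\,d_{t+t'},$$
where the $d_t$ are the dimensions of the eigenspaces of holomorphic differentials. When there are enough totally ramified places, we also show that the codimension bounds of Theorem \ref{main} are exact, and that the unramified Weierstrass points form an irreducible family.

Some hypothesis on the number of branch points is necessary, since the weight one statement can fail with four branch points. We do not claim that $m^4$ is optimal, and we have not decided whether a bound independent of $m$ suffices.

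The proof differentiates with respect to the branch points. The first variation used in Lemma \ref{sigma} is of the classical kind found in \cite{Ra} and \cite{Di}. Lemma \ref{frame} is a generalized Wronskian estimate. The idea behind it, that such a derivative costs only a bounded number of poles, is familiar from isomonodromic deformations (compare Biswas, Heu and Hurtubise \cite{BHH}, and Landesman and Litt \cite{LL}). The main new step is Lemma \ref{key}, which turns the vanishing of a first variation into an identity of rational functions.

Section 2 fixes the notation and expresses the gaps as rank conditions. Section 3 proves Theorem \ref{main}. Section 4 describes all places of a general extension, and Section 5 proves sharpness and irreducibility. Section 6 deals with separable $f(x)$ and contains the example with four branch points.

\section{Notations and Preliminaries}

Fix $m\ge3$ and $\lambda_1,\dots,\lambda_n\in\{1,\dots,m-1\}$ with $\gcd(m,\lambda_1,\dots,\lambda_n)=1$ and $m\mid\sum\lambda_i$. Let $U\subset\A^n$ be the set of points with distinct coordinates. For $\alpha\in U$, let $F_\alpha/K(x)$ be given by
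$$y^m=\prod_{i=1}^n(x-\alpha_i)^{\lambda_i}.$$
The pole of $x$ is unramified. We denote by $Q_\infty$ the place over it at which $y/x^{\sum\lambda_i/m}$ has value $1$. Every Kummer extension with a marked unramified place can be written in this way. In particular, the substitution $x\mapsto1/(x-\xi)$ identifies a place of $F_\alpha$ over $\xi\in K\setminus\{\alpha_1,\dots,\alpha_n\}$ with the place $Q_\infty$ belonging to
\begin{equation}\label{move}
\bigl(1/(\alpha_1-\xi),\dots,1/(\alpha_n-\xi)\bigr).
\end{equation}
The word {\em general} refers to a dense Zariski open set.

The ramification index over $\alpha_i$ is $e_i=m/\gcd(m,\lambda_i)$, and
\begin{equation}\label{RH}
2g-2=m\Bigl(\sum_{i=1}^n(1-1/e_i)-2\Bigr).
\end{equation}
Write $\{\cdot\}$ for the fractional part. For $1\le t\le m-1$, put
$$\gamma_{ti}=\Bigl\{\frac{t\lambda_i}{m}\Bigr\},\qquad d_t=\sum_{i=1}^n\gamma_{ti}-1\in\Z_{\ge0}.$$
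We read $t$ modulo $m$ and set $d_0=0$. Note that $\gamma_{ti}=\gamma_{t'i}$ if and only if $t\equiv t'\pmod{e_i}$.

We use the classical basis of holomorphic differentials
\begin{equation}\label{basis}
x^j\prod_{i=1}^n(x-\alpha_i)^{-\gamma_{ti}}\,dx,\qquad 1\le t\le m-1,\quad 0\le j<d_t,
\end{equation}
where the product stands for $y^{-t}\prod(x-\alpha_i)^{\lfloor t\lambda_i/m\rfloor}$ (compare \cite[Remark 3.4]{CMS}). Indeed, these differentials are holomorphic and independent, and $\sum d_t=g$ by (\ref{RH}). Expanding at $Q_\infty$ in $z=1/x$ and dividing by $dz$ identifies their span with
$$V=\sum_{t=1}^{m-1}V_t\subset K[[z]],\qquad V_t=\{P\phi_t: P\in K[z],\ \deg P<d_t\},$$
where
$$\phi_t=\prod_{i=1}^n(1-\alpha_iz)^{-\gamma_{ti}}\in1+zK[[z]].$$
We write $\ord$ and $\res$ for the order and the residue at $z=0$.

Let $M_b$ be the $g\times b$ matrix formed by the first $b$ coefficients of the series $z^j\phi_t$, $0\le j<d_t$. Its entries are polynomials in $\alpha$. By Riemann--Roch, $s\in G(Q_\infty)$ if and only if $V$ has an element of order $s-1$. Hence $\rk M_b$ is the number of gaps not exceeding $b$. For $c\ge1$, define the closed sets
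$$X_c=\{\alpha\in\A^n:\rk M_{g+c-1}<g\},$$
$$Y_c=\{\alpha\in\A^n:\rk M_{g+1-c}<g+1-c\},$$
with $Y_c=\emptyset$ if $c>g$. A point of $U$ lies in $X_c$ exactly when some gap at $Q_\infty$ is at least $g+c$. It lies in $Y_c$ exactly when some positive non-gap is at most $g+1-c$.

The map $v(z)\mapsto(1-\epsilon z)^{-2}v(z/(1-\epsilon z))$ preserves orders. It carries the space $V_t$ of $(\alpha_i)$ onto the space $V_t$ of $(\alpha_i+\epsilon)$. Therefore $X_c$, $Y_c$ and their irreducible components are invariant under these translations.

For $e\mid m$ and $\omega=\sum\omega_t$ with $\omega_t\in V_t$, we call the sums $\sum_{t\equiv j\ (e)}\omega_t$ the {\em $e$-components} of $\omega$.

\begin{lemma}\label{eigen}
Let $\alpha\in U$, and let $u\neq0$ be an $e$-component of an element of $V$.
\begin{enumerate}[\rm(i)]
\item $\ord u\le(2g-2)/e$. In particular, $d_t-1\le(2g-2)/m$.
\item If $e=2$ and $u$ is the component with $t$ even, then $\ord u\le g-1-mn_2/4$, where $n_2=\#\{i:e_i=2\}$.
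\end{enumerate}
\end{lemma}

\begin{proof}
The differential $u\,dz$ is an eigenvector for the subgroup of order $e$ of the Galois group. So it has the same order at the $e$ places in the orbit of $Q_\infty$. In case (ii), it also vanishes at the $m/2$ places over each $\alpha_i$ with $e_i=2$, because $\gamma_{ti}=0$ for $t$ even. Its divisor is effective of degree $2g-2$, and both bounds follow.
\end{proof}

\section{Main result}

We work at the generic point of a subvariety. Let $B\subseteq\A^n$ be irreducible, closed, invariant under translations, and of codimension $c$. We assume that
\begin{equation}\label{star}
B\cap U\ne\emptyset,\quad\text{or}\quad e_i=m\text{ for more than }2c\text{ indices }i.
\end{equation}
The second case is needed only in Section 5.

Let $k$ be an algebraic closure of $K(B)$. We regard the $\alpha_i$ as elements of $k$, and we form $V$ and $M_b$ over $k$. By translation invariance, no $\alpha_i$ lies in $K$. After renumbering, $\alpha_{c+1},\dots,\alpha_n$ is a transcendence basis of $k/K$. For $j>c$, let $\delta_j$ be the corresponding derivation $\partial/\partial\alpha_j$ of $k$. It acts on $k((z))$ coefficientwise, so it never lowers $\ord$. Let $\cD$ be the ring of operators generated by $k(z)$ and the $\delta_j$.

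On the line $\P^1_k$ with coordinate $z$, let $p_i$ be the point $1/\alpha_i$, and put
$$Z_j=p_1+\dots+p_c+p_j\qquad(j>c).$$

\begin{remark}\label{num}
We will use two numerical facts.
\begin{enumerate}[\rm(i)]
\item If $n\ge(c+1)m^4/2$, then $g\ge3(c+1)(m-1)^3$. Indeed, (\ref{RH}) gives $g>m(n-4)/4\ge(c+1)m(m^4-8)/8$, and $m(m^4-8)\ge24(m-1)^3$ for $m\ge3$.
\item $m^4\ge8(m-1)^3$, since the minimum of $m^4/(m-1)^3$ is $256/27$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{modules}
The simple $\cD$-modules $k(z)\phi_t$, $1\le t\le m-1$, are pairwise non-isomorphic. Hence their sum $E\subset k((z))$ is direct, and every submodule of $E$ is the sum of some of them.
\end{lemma}

\begin{proof}
Let $t\ne t'$. At most $2c$ of the $\alpha_i$ coincide with another coordinate. So (\ref{star}) provides an $i$ such that $\gamma_{ti}\ne\gamma_{t'i}$ and $\alpha_i$ differs from all other coordinates. Choose $j$ with $\delta_j\alpha_i\neq0$.

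An isomorphism would give $h\in k(z)^*$ such that $\delta_j$ kills $h\phi_t/\phi_{t'}$. But the logarithmic $\delta_j$-derivative of this element has a pole at $p_i$, because $\gamma_{ti}-\gamma_{t'i}\notin\Z$.
\end{proof}

Call a vector bundle $\cH$ on $\P^1_k$ {\em logarithmic} if its rational sections form a $\cD$-module and $\delta_j\cH\subseteq\cH(Z_j)$ for all $j>c$. Each $\delta_j$ preserves all local rings of $\P^1_k$. Therefore duals, tensor products and twists by multiples of $\infty$ of logarithmic bundles are logarithmic. Observe also that
\begin{equation}\label{log}
\frac{\delta_j(1-\alpha_iz)}{1-\alpha_iz}=-\frac{z\,\delta_j\alpha_i}{1-\alpha_iz}\in H^0(\cO(Z_j))\qquad\text{for all }i.
\end{equation}

For $b\ge0$, let $\cE^b$ be the subsheaf of $\bigoplus_t\cO((d_t-1)\infty)\,\phi_t$ obtained by imposing the condition $\ord(\sum u_t\phi_t)\ge b$ at $z=0$. By (\ref{log}) it is logarithmic. Its rank is $m-1$ and its degree is $\sum_{t=1}^{m-1}(d_t-1)-b$.

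\begin{lemma}\label{frame}
Let $u\ne0$ be a global section of a logarithmic bundle $\cH$. Let $\cH'\subseteq\cH$ be the saturated subbundle whose space of rational sections is $\cD u$, and let $w$ be its rank. Then $\cD u$ has a basis $u_0=u,u_1,\dots,u_{w-1}$ over $k(z)$ in which each $u_l$, $l\geq1$, equals $\delta_ju_{l'}$ for some $j$ and some $l'<l$.

Put $D_0=0$ and, correspondingly, $D_l=D_{l'}+Z_j$. Then $\deg D_l\le(c+1)l$, and $\bigoplus_l\cO(-D_l)u_l$ is a subsheaf of $\cH'$ whose colength $L$ satisfies
$$0\le L\le\deg\cH'+(c+1)\binom w2.$$
\end{lemma}

\begin{proof}
If the span of $u_0,\dots,u_{l-1}$ is not $\cD u$, then some $\delta_ju_{l'}$ lies outside it, and we take this element as $u_l$. By (\ref{log}) and induction, $u_l\in H^0(\cH(D_l))$. Finally, $L=\deg\cH'+\sum\deg D_l$.
\end{proof}

Let $A_i$ be the $k(z)$-linear endomorphism of $E$ with $A_i\phi_t=\gamma_{ti}\phi_t$. It commutes with $\cD$ and preserves $V$. For $\omega\in V$, we have
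\begin{equation}\label{deriv}
\delta_j\omega\equiv\sum_{i=1}^n\frac{z\,\delta_j\alpha_i}{1-\alpha_iz}\,A_i\omega\pmod V.
\end{equation}
Define
$$V^\perp=\{\psi\in z^{-1}k[z^{-1}]:\res(\psi v)=0\text{ for all }v\in V\}.$$
The elements of $V^\perp$ of pole order at most $b$ form a space of dimension $b-\rk M_b$. The elements of $V$ of order at least $b$ form a space of dimension $g-\rk M_b$.

Consider the bilinear map $q=(q_1,\dots,q_n):V^\perp\times V\to k^n$ given by
$$q_i(\psi,\omega)=\res\Bigl(\frac{z}{1-\alpha_iz}\,\psi\,A_i\omega\Bigr),$$
and the conormal space of $B$,
$$N=\Bigl\{v\in k^n:\sum_iv_i\,\delta_j\alpha_i=0\text{ for all }j>c\Bigr\},\qquad\dim_kN=c.$$
We call $(\psi,\omega)\in V^\perp\times V$ an {\em admissible pair} if both entries are nonzero and the integers $a=-\ord\psi$ and $b=\ord\omega$ satisfy
$$b\ge\max(a,\,g-c).$$

Fix an admissible pair for the next three lemmas. Let $R_t$ be the principal part of $\psi\phi_t$ at $0$. It is nonzero, and it lies in $z^{-d_t-1}k[z^{-1}]$ because $\psi\in V^\perp$. Let $\sigma:E\to k(z)$ be the $k(z)$-linear form with $\sigma(\phi_t)=R_t$, and put
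$$f_i=\sigma(A_i\omega).$$
If the coordinates of $u\in E$ in the basis $(\phi_t)$ are regular at $0$, then
\begin{equation}\label{polar}
\sigma(u)\equiv\psi u\pmod{k[[z]]}.
\end{equation}
It follows that $\sigma$ is a global section of $(\cE^a)^*(-2\infty)$.

\begin{lemma}\label{sigma}
The following hold.
\begin{enumerate}[\rm(i)]
\item $a\ge g-(c+1)\binom{m-1}2$.
\item $q(\psi,\omega)\in N$.
\item $q_i(\psi,\omega)=0$ if and only if $f_i(p_i)=0$.
\item $\sigma(\omega)=0$. If $q(\psi,\omega)=0$, then also $\sigma(\delta_j\omega)=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All $R_t$ are nonzero, so $\cD\sigma=E^*$ by Lemma \ref{modules}. Apply Lemma \ref{frame} to the bundle $(\cE^a)^*(-2\infty)$, which has degree $a-g-(m-1)$.

(ii) Since $\ord\delta_j\omega\ge a$, we have $\res(\psi\,\delta_j\omega)=0$. Now use (\ref{deriv}).

(iii) The function $f_i$ is regular outside $0$ and is $O(z^{-2})$ at $\infty$. So the only possible poles of $zf_i\,dz/(1-\alpha_iz)$ are $0$ and a simple pole at $p_i$. Its residue at $0$ is $q_i$, by (\ref{polar}). The residue theorem gives the claim.

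(iv) First, $\sigma(\omega)\in H^0(\cO(-2\infty))=0$. Next, $\sigma(\delta_j\omega)\in H^0(\cO(Z_j-2\infty))$. If $q=0$, then (\ref{deriv}) and (iii) show that this function has no pole at any $p_i$, so it vanishes.
\end{proof}

By Lemma \ref{modules}, $E'=\cD\omega$ is the sum of the $k(z)\phi_t$ with $\omega_t\ne0$. Let $\mu\le m-1$ be its dimension. Since $\sigma(\omega)=0$ and no $R_t$ vanishes, $\mu\ge2$. The logarithmic bundle $\cE=\cE^b\cap E'$ has degree at most $g-b\le c$. Lemma \ref{frame}, applied to $\omega$, gives a subsheaf $\cF=\bigoplus_l\cO(-D_l)u_l\subseteq\cE$ of colength
\begin{equation}\label{L}
L\le g-b+(c+1)\binom\mu2\le(c+1)\mu^2/2 .
\end{equation}

\begin{lemma}\label{key}
There are at most $(c+1)(m^4-m^3)/2$ indices $i$ such that $q_i(\psi,\omega)=0$ and $f_i$ is not identically zero.
\end{lemma}

\begin{proof}
We first bound the degrees of subsheaves of $\cE^*\otimes\cE$. This bundle is contained in $\cF^*\otimes\cE$, which contains
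$$\cF^*\otimes\cF\cong\bigoplus_{l,l'}\cO(D_l-D_{l'})$$
with colength $\mu L$. A subsheaf of a sum of line bundles has degree at most the sum of the positive degrees among them. So every subsheaf of $\cE^*\otimes\cE$ has degree at most
$$\mu L+\mu\sum_l\deg D_l\le(c+1)\mu^3.$$

Since $b\ge a$, the tensor $\beta=\sigma|_{E'}\otimes\omega$ is a nonzero global section of $\cE^*\otimes\cE$. Let $\cW$ be the saturated subbundle defined by $\cD\beta$, of rank $w\le\mu^2$. Lemma \ref{frame} gives a basis $\beta_0=\beta,\beta_1,\dots,\beta_{w-1}$ of $\cD\beta$ and a corresponding subsheaf $\cW'\subseteq\cW$ of colength at most $(c+1)(\mu^3+\mu^4/2)$.

Call an index $i$ {\em exceptional} in each of the following cases:
\begin{itemize}
\item $\alpha_i\in\{\alpha_1,\dots,\alpha_c\}$;
\item $i>c$, and $\delta_i$ is used in the construction of some $\beta_l$;
\item $i>c$, and $p_i$ lies in the support of $\cW/\cW'$.
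\end{itemize}
As $2\le\mu\le m-1$, the number of exceptional indices is at most
$$2c+\mu^2+(c+1)\Bigl(\mu^3+\frac{\mu^4}2\Bigr)\le\frac{c+1}2\,\mu(\mu+1)^3\le\frac{c+1}2(m^4-m^3).$$

Let $i$ be non-exceptional with $q_i=0$. We must prove that $f_i=0$. Write $p=p_i$, and let $\fm$ be the maximal ideal of $\cO_p$. The $\phi_t$ belonging to $E'$ form a basis of the stalk $\cE_p$, and the $\beta_l$ form a basis of $\cW_p$. Consider the $\cD$-linear map
$$\pi:E'^*\otimes E'\to k(z),\qquad\pi(\tau\otimes u)=\tau(A_iu).$$
By Lemma \ref{sigma}(iii), $\pi(\beta)=f_i\in\fm$. For $j\ne i$ we have $\delta_j(1-\alpha_iz)=0$, so $\delta_j\fm\subseteq\fm$. Hence $\pi(\beta_l)\in\fm$ for every $l$, and
\begin{equation}\label{inm}
\pi(\cW_p)\subseteq\fm .
\end{equation}

The module $E'^*\otimes E'$ is the direct sum of the simple modules $k(z)\,\phi_t^*\otimes\phi_{t'}$. By Lemma \ref{modules}, such a summand is isomorphic to $k(z)$ if and only if $t=t'$. Thus the diagonal tensors form an isotypic component, and the submodule $\cD\beta$ contains the diagonal part $\eta$ of $\beta$.

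On diagonal tensors, $\delta_i$ acts entry by entry, so it creates no pole at $p$. Since $\cW$ is saturated, $\delta_i^\nu\eta\in\cW_p$ for all $\nu\ge0$. As $\pi(\eta)=f_i$, (\ref{inm}) gives
$$\delta_i^\nu f_i\in\fm\qquad\text{for all }\nu\ge0.$$
But $\delta_i(1-\alpha_iz)=-z$ is a unit at $p$. So $\delta_i$ lowers by exactly one the order at $p$ of every nonzero element of $\fm$. This forces $f_i=0$.
\end{proof}

\begin{lemma}\label{components}
If $f_i=0$, then every nonzero $e_i$-component of $\omega$ has order at least $g-(c+1)(m-1)^3$. When $n\ge(c+1)m^4/2$, this number exceeds $(2g-2)/3$.
\end{lemma}

\begin{proof}
By (\ref{polar}), $f_i=0$ implies $\ord A_i\omega\ge a$. Thus $z^{b-a}A_i\omega$ lies in the stalk of $\cE$ at $0$, and $z^{b-a+L}A_i\omega$ lies in the stalk of $\cF$. By (\ref{L}) and Lemma \ref{sigma}(i),
$$b-a+L\le C:=(c+1)(m-1)(m-2).$$
So $A_i\omega=\sum h_lu_l$ with $h_l\in k(z)$ and $\ord h_l\ge-C$.

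Each $u_l$ is an iterated derivative of $\omega$. Hence $A_i\omega=\Theta\omega$ for an operator $\Theta\in\cD$ which lowers $\ord$ by at most $C$. Since $A_i$ commutes with $\Theta$, we get $A_i^\nu\omega=\Theta^\nu\omega$, and therefore
$$\ord A_i^\nu\omega\ge b-\nu C.$$
The $e_i$-components of $\omega$ are its components in the eigenspaces of $A_i$. So they are constant linear combinations of the $A_i^\nu\omega$ with $\nu\le m-2$. Their order is thus at least $g-c-(m-2)C\ge g-(c+1)(m-1)^3$. The last assertion follows from Remark \ref{num}(i).
\end{proof}

\begin{lemma}\label{nonzero}
Let $(\psi,\omega)$ be an admissible pair. Then $q(\psi,\omega)$ has at least three nonzero coordinates in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $B$ meets $U$, and $e_i\ge3$ for at least $(c+1)m^4/2$ indices;
\item $e_i=m$ for at least $(c+1)m^4/2$ indices.
\end{enumerate}
Moreover, if $m=3$, then $q(\psi,\omega)\ne0$ for any $n$.
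\end{lemma}

\begin{proof}
Let $i$ be one of the indices counted in (a) or (b). A nonzero $e_i$-component of $\omega$ has order at most $(2g-2)/3$. In case (a), this is Lemma \ref{eigen}(i) over $k$. In case (b), it follows from $\ord\omega_t\le d_t-1\le(2g-2)/m$. So $f_i\ne0$ by Lemma \ref{components}. By Lemma \ref{key}, at least $(c+1)m^3/2\ge3$ of these indices have $q_i\ne0$.

If $m=3$, then $\mu=2$, and $E$ is spanned by $\omega$ and one derivative $\delta_j\omega$. By Lemma \ref{sigma}(iv), $q=0$ would give $\sigma=0$, which is false.
\end{proof}

\begin{theorem}\label{main}
Let $c\ge0$, and consider the Kummer extensions
$$y^m=\prod_{i=1}^n(x-\alpha_i)^{\lambda_i},\qquad\alpha\in U.$$
Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $e_i\ge3$ for at least $(c+1)m^4/2$ indices $i$, or $m=3$;
\item $c=1$ and $n\ge m^4$.
\end{enumerate}
Then, for all $\alpha$ outside a closed subset of $U$ of codimension at least $c+1$,
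$$\{1,\dots,g-c\}\subseteq G(Q_\infty)\subseteq\{1,\dots,g+c\}.$$
\end{theorem}

\begin{proof}
The inclusions fail exactly on $(X_{c+1}\cup Y_{c+1})\cap U$. Suppose that a component $B$ of $X_{c+1}$ or $Y_{c+1}$ meets $U$ and has codimension at most $c$.

(i) Decreasing $c$ preserves the hypothesis and enlarges $X_{c+1}$ and $Y_{c+1}$. So we may assume that $B$ has codimension $c$ and is contained in one of these two sets.

If $B\subseteq X_{c+1}$, there is a nonzero $\omega\in V$ of order at least $g+c$. Moreover, the $\psi\in V^\perp$ of pole order at most $g+c$ form a space of dimension at least $c+1$.

If $B\subseteq Y_{c+1}$, there is a nonzero $\psi\in V^\perp$ of pole order at most $g-c$. Moreover, the $\omega\in V$ of order at least $g-c$ form a space of dimension at least $c+1$.

In both cases, $q$ maps this space linearly into $N$, by Lemma \ref{sigma}(ii). As $\dim N=c$, some admissible pair has $q=0$. This contradicts Lemma \ref{nonzero}.

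(ii) Not every unramified place is a Weierstrass point, so $B\ne\A^n$. Thus $B$ is the zero set of an irreducible polynomial $h$. Over $k$, let $a$ be the least positive non-gap at $Q_\infty$, and let $b+1$ be the largest gap. Then $a\le g\le b$ and $a<b$. Choose an admissible pair with $\ord\psi=-a$ and $\ord\omega=b$.

We claim that $q(\psi,\omega)=0$. Since
$$\frac{d\omega}{dz}\equiv\sum_i\frac{\alpha_i}{1-\alpha_iz}A_i\omega\equiv\sum_i\frac{\alpha_i^2z}{1-\alpha_iz}A_i\omega\pmod V$$
and $b-1\geq a$, we have $\sum\alpha_i^2q_i=\res(\psi\,d\omega/dz)=0$. Also, $q\in N$ is a multiple of the gradient of $h$. If $q\ne0$, it follows that $h$ divides $\sum\alpha_i^2\,\partial h/\partial\alpha_i$. Then $B$ is invariant under the flow $\alpha_i\mapsto\alpha_i/(1-\epsilon\alpha_i)$ of this vector field.

The substitution $x\mapsto x/(1-\epsilon x)$ sends $1/\epsilon$ to $\infty$. So, for a point $\alpha\in B\cap U$, the places of $F_\alpha$ over $1/\epsilon$ would be Weierstrass points for almost all $\epsilon$. This is impossible, and the claim follows.

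By Lemma \ref{key}, we now have $f_i=0$ for at least $m^3$ indices $i$. By Lemmas \ref{components} and \ref{eigen}(i), each of them has $e_i=2$. If the $2$-component of $\omega$ with $t$ even were nonzero, Lemmas \ref{components} and \ref{eigen}(ii) would give
$$g-2(m-1)^3\le g-1-m^4/4,$$
contrary to Remark \ref{num}(ii). So $\omega$ equals its other $2$-component. Lemma \ref{eigen}(i) then gives $b\le g-1$, a contradiction.
\end{proof}

Allowing the place to move costs one dimension.

\begin{cor}\label{every}
Under the hypotheses of Theorem \ref{main}, there is a closed subset of $U$ of codimension at least $c$ outside which (\ref{incl}) holds at every unramified place of $F_\alpha$.
\end{cor}

\begin{proof}
For fixed $\xi\in K$, the map (\ref{move}) is an open immersion. So, for each $\xi\in\P^1$, the set of $\alpha$ for which (\ref{incl}) fails at an unramified place over $\xi$ has dimension at most $n-c-1$. The constructible set of all such pairs $(\alpha,\xi)$ therefore has dimension at most $n-c$. So does the closure of its image in $U$.
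\end{proof}

\begin{remark}
The sets $X_c$ and $Y_c$ are defined over $\Z[1/m]$, and the dimension of fibres is constructible. Hence, for fixed $m$ and $\lambda_1,\dots,\lambda_n$, Theorem \ref{main} and Corollary \ref{every} also hold in all but finitely many positive characteristics.
\end{remark}

\section{Weierstrass points of a general Kummer extension}

We can now list the gaps at all places. Part (i) below is the case $c=1$ of Corollary \ref{every}. Part (ii) is an elementary Wronskian argument that needs no bound on $n$, and we include it because the count in (iii) requires it. When $e_u=m$, part (ii) is the criterion of \cite[Corollary 3.6]{ABQ}.

\begin{theorem}\label{all}
Suppose that $n\ge m^4$ or $m=3$, and let $\alpha\in U$ be general.
\begin{enumerate}[\rm(i)]
\item At every unramified place of $F_\alpha$, the gap set is either $\{1,\dots,g\}$ or $\{1,\dots,g-1,g+1\}$.
\item An integer $s\ge1$ is a gap at a place over $\alpha_u$ if and only if
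$$\Bigl\lceil\frac s{e_u}\Bigr\rceil\le\sum_{t\,:\ \gamma_{tu}+s/e_u\in\Z}d_t .$$
\item The number of unramified Weierstrass points is
$$m\sum_{t,t'\in\Z/m}d_t\,d_{t'}\,d_{t+t'}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Only (ii) and (iii) remain to be proved.

(ii) For $0\le j<e_u$, let $N_{uj}$ be the sum of the $d_t$ with $\gamma_{tu}=j/e_u$. The differentials (\ref{basis}) with these values of $t$ are the products of $(x-\alpha_u)^{-j/e_u}dx$ with the $N_{uj}$ independent functions
$$x^l\prod_{i\ne u}(x-\alpha_i)^{-\gamma_{ti}},\qquad0\le l<d_t.$$
These functions do not involve $\alpha_u$. Their Wronskian is nonzero, so it does not vanish at $x=\alpha_u$ for general $\alpha$. Their span then has orders $0,1,\dots,N_{uj}-1$ in $x-\alpha_u$.

At a place over $\alpha_u$, we obtain differentials of orders $e_ul-j-1$, and hence gaps $e_ul-j$, for $1\le l\le N_{uj}$. As $j$ varies, these are $g$ distinct integers, so they are all the gaps.

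(iii) Let $\Delta$ be the Wronskian, with respect to $x$, of the coefficients of $dx$ in (\ref{basis}). Then $\Delta^m\in K(x)^*$. So $\Delta$ has a rational order at each point of the $x$-line, and these orders add up to zero.

At a finite unbranched point, the order is the common weight of the $m$ places over it. At $\infty$, it is that weight plus $g(g+1)$. At $\alpha_u$, the proof of (ii) shows that it is
$$\sum_j\binom{N_{uj}}2-\sum_td_t\gamma_{tu}-\binom g2=-\sum_td_t\gamma_{tu}-\sum_{\substack{t<t'\\ e_u\nmid t-t'}}d_td_{t'}.$$
For $t\ne t'$, the number of $u$ with $e_u\nmid t-t'$ is $d_{t-t'}+d_{t'-t}+2$. Therefore the total weight of the unramified places, divided by $m$, equals
$$\sum_{t<t'}d_td_{t'}(d_{t-t'}+d_{t'-t}+2)+\sum_td_t(d_t+1)-g(g+1)=\sum_{t,t'}d_td_{t'}d_{t-t'}.$$
After reindexing, this is the sum in the statement. By (i), every unramified Weierstrass point has weight one.
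\end{proof}

\section{Exceptional Weierstrass points}

The next result shows that neither inclusion in Theorem \ref{main} can be improved.

\begin{theorem}\label{sharp}
Let $c\ge1$, and suppose that $e_i=m$ for at least $(c+1)m^4/2$ indices. Then $X_c\cap U$ and $Y_c\cap U$ are nonempty and have pure codimension $c$. At a general point of any component of $X_c\cap U$, the largest gap at $Q_\infty$ is $g+c$. At a general point of any component of $Y_c\cap U$, the least positive non-gap is $g+1-c$.
\end{theorem}

\begin{proof}
At the origin of $\A^n$, all $\phi_t$ equal $1$. There, every $M_b$ has rank at most $\max d_t$, which is at most $g-c$ by Lemma \ref{eigen}(i) and Remark \ref{num}(i). So $X_c$ and $Y_c$ are nonempty.

On affine space, the locus where an $r\times r'$ matrix of polynomials fails to have maximal rank has all components of codimension at most $|r-r'|+1$ \cite{EN}. Hence each component $B$ of $X_c$ or $Y_c$ has codimension at most $c$. A smaller codimension is excluded by the proof of Theorem \ref{main}(i), using case (b) of Lemma \ref{nonzero}.

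It remains to show that $B$ meets $U$. If $B\subseteq X_c$, fix $\omega\neq0$ of order at least $g+c-1$, and let $\psi$ range over the elements of $V^\perp$ of pole order at most $g+c-1$. If $B\subseteq Y_c$, fix $\psi\neq0$ of pole order at most $g+1-c$, and let $\omega$ range over the elements of $V$ of order at least $g+1-c$.

In either case, $q$ maps a space of dimension at least $c$ injectively into $N$, hence onto $N$. By Lemma \ref{nonzero}, every nonzero vector of $N$ then has at least three nonzero coordinates. But a relation $\alpha_i=\alpha_j$ on $B$, with $i\neq j$, would give a vector of $N$ with exactly two. So $B$ meets $U$. The last two assertions follow from Theorem \ref{main}.
\end{proof}

The place $Q_\infty$ is a Weierstrass point exactly when the polynomial $W=\det M_g$ vanishes at $\alpha$.

\begin{cor}
If $e_i=m$ for at least $3m^4/2$ indices, then $W$ is irreducible in $K[\alpha_1,\dots,\alpha_n]$. Hence the pairs formed by an extension $F_\alpha$ and an unramified Weierstrass point on it are parametrized by an irreducible variety.
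\end{cor}

\begin{proof}
The coefficient of $z^l$ in $z^j\phi_t$ is homogeneous of degree $l-j$ in $\alpha$, so $W$ is homogeneous. It is nonconstant by Theorem \ref{sharp}. If it were a product of two nonconstant polynomials, the translation invariant set $\{W=0,\ dW=0\}$ would have a component $B$ of codimension $c\le2$. We work at the generic point of $B$.

The two kernels of $M_g$ are the space of $\omega\in V$ of order at least $g$ and the space of $\psi\in V^\perp$ of pole order at most $g$. Suppose first that they have dimension one. The adjugate of $M_g$ is then a nonzero multiple of $\psi\otimes\omega$. So the gradient of $W$ is a nonzero multiple of $q(\psi,\omega)$, and $q(\psi,\omega)=0$.

If the kernels have dimension at least two, then $q$ induces a linear map $k^2\otimes k^2\to N$. Its kernel has dimension at least two, so it contains a nonzero tensor of rank one. In both cases some admissible pair has $q=0$, contrary to Lemma \ref{nonzero}.
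\end{proof}

\section{A special Kummer extension}

Let $f(x)$ be separable of degree $r$. The extension $y^m=f(x)$ has $r$ branch points if $m\mid r$, and $r+1$ otherwise. In both cases, $d_t=\lceil tr/m\rceil-1$ for $1\le t\le m-1$. Up to a projective transformation, a general $f$ gives a general set of branch points.

\begin{cor}
Suppose that $r\ge m^4$, or that $m=3$ and $r\geq 4$. If $f$ is a general polynomial of degree $r$, then all unramified Weierstrass points of $y^m=f(x)$ have weight one. When $m\mid r$, their number is
$$\frac{(m-1)(m-2)(r-2)}{24}\Bigl((3m-1)r^2-12m(r-1)\Bigr).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{all}. When $m\mid r$, we have $d_t=tr/m-1$ for $1\le t\le m-1$, and $d_{t-t'}+d_{t'-t}=r-2$ for $t\ne t'$. The number in question is therefore
$$m(r-2)\sum_{1\le t<t'\le m-1}\Bigl(\frac{tr}m-1\Bigr)\Bigl(\frac{t'r}m-1\Bigr).$$
Now use $\sum_{t<t'}tt'=m(m-1)(m-2)(3m-1)/24$.
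\end{proof}

As $r\to\infty$, the quotient of this number by $g^3-g$ tends to $1-\frac{m+1}{3(m-1)^2}$. This agrees with the limit for the weight of the branch points in \cite{To} and \cite{ABQ}.

\subsection{Few branch points}

The lower bound on $n$ in Theorem \ref{all}(i) cannot simply be deleted. Let $m\ge10$ with $m\equiv1\pmod3$, and let $f$ be any separable cubic. Then $y^m=f(x)$ has four branch points and genus $g=m-1$. If $P_\infty$ denotes the pole of $x$, the divisor of $dx/y^{m-1}$ is $(2g-2)P_\infty$, and the pole divisor of $y$ is $3P_\infty$.

Let $Q$ lie over a root of $f'$. It is unramified, and $y-y(Q)$ vanishes at $Q$ to order at least two. The differential
$$(y-y(Q))^{2g/3-1}\,\frac{dx}{y^{m-1}}$$
is holomorphic, and its order at $Q$ is at least $4g/3-2\ge g+1$. So $Q$ has a gap larger than $g+1$.

Theorem \ref{all}(i) therefore fails for $n=4$ and infinitely many $m$, and holds for $n\ge m^4$. We leave the intermediate range open.

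\medskip
\noindent{\bf Question.} Is there an absolute constant $n_0$ such that Theorem \ref{all}(i) holds for all $m$ whenever $n\ge n_0$?

\end{document}
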